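\documentclass[10pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{obs}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{conv}[theorem]{Convention}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{disc}[theorem]{Discussion}

\newcommand{\de}{\mathcal{D}}
\newcommand{\mch}{\mathcal{H}}
\newcommand{\mcp}{\mathcal{P}}
\newcommand{\vp}{\varphi}
\newcommand{\rstr}{\upharpoonright}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\lgn}{\operatorname{lgn}}
\newcommand{\lcf}{\operatorname{lcf}}
\newcommand{\leaf}{\operatorname{leaf}}

\title{Saturating hypergraph theories through internal types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Malliaris and Shelah proved that a flexible ultrafilter which is good for the random graph realizes the positive types of
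any formula with the pseudo-nfcp, and saturates their simple theories built from hypergraph sequences.
We give a short, self-contained proof. Goodness for the random graph extends the given type to an internal one, and
flexibility realizes every small part of an internal type. The quantitative content of the pseudo-nfcp is never used,
and the first statement extends to uncountable theories.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}

In \cite{MS1167}, Malliaris and Shelah found continuum many classes in Keisler's order among simple rank one theories
built from sequences of finite graphs. In \cite{MS} they carried the construction over to hypergraphs, and isolated a
property of the edge relation which they called the pseudo-nfcp. Their main theorem \cite[Theorem 4.3]{MS} says that if a
regular ultrafilter on $\lambda$ is flexible and good for the random graph, then its ultrapowers are $\lambda^+$-saturated for
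positive $\vp$-types whenever $\vp$ has this property. They deduce that such an ultrafilter saturates all of the
hypergraph theories \cite[Corollary 4.4]{MS}.

Their argument is quantitative. Types are coded by functions from $\omega$ to $\omega$. For each formula and each index one
measures how much of the code of the parameter is correct, converts this into a number of formulas which can safely share
the index, and bounds the resulting $\lambda$ nonstandard numbers from below by a theorem on lower cofinality. The passage
to full saturation uses, in addition, the locality of Keisler's order \cite{Mloc} and several reductions from \cite{MS1167}.

Here we enlarge the type instead of measuring it. By compactness, its set of parameters can be enlarged to a countable
intersection of definable sets without losing consistency (Claim \ref{c:enlarge}). Goodness for the random graph puts an
internal set between the two (Lemma \ref{l:between}). Flexibility realizes any $\lambda$ formulas of an internal type
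(Lemma \ref{l:realize}). These three short steps are the whole proof of the theorem, and they do not depend on
\S\S\ref{s:theories}--\ref{s:qe}. The same two lemmas apply directly to complete types in the hypergraph theories, so no
reduction to $\vp$-types is needed for the corollary. To keep that application self-contained we first construct the theories,
which can be done quickly by writing down their axioms. Nothing beyond basic model theory is assumed.

The theories and the saturation results are due to Malliaris and Shelah, and flexibility to Malliaris \cite{Mhyp}.
The devices we use are classical: extension axioms as for the random graph, Robinson's overspill, and Keisler's distribution of a
type over the index set \cite{K}. Discussion \ref{d:compare} says what the present proof shares with the original one.

\tableofcontents

\section{The theories attached to a template} \label{s:theories}

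We begin with the objects of \cite[\S 1]{MS}. A set of tuples is called \emph{symmetric} if it is closed under
permuting coordinates.

\begin{defn} \label{d:template}
Let $2 \leq k < \omega$. A \emph{template} of arity $k$ is a sequence $\mch = \langle (H_n, E_n) : n<\omega \rangle$, together with
a function $f : \omega \to \omega \setminus \{0\}$ tending to infinity, such that for each $n$:
\begin{enumerate}
\item $H_n$ is a finite set of size at least $f(n)$, and $E_n \subseteq (H_n)^k$ is symmetric and contains every tuple
with a repeated entry;
\item (Extension) if $U \subseteq (H_n)^{k-1}$ and $|U| \leq f(n)$, then some $v \in H_n$ satisfies
$\langle v \rangle^\smallfrown \bar{u} \in E_n$ for all $\bar{u} \in U$.
\end{enumerate}
A \emph{node} is an element $\eta$ of $\prod_{n<m} H_n$ for some $m = \lgn(\eta) < \omega$. A \emph{leaf} is an element
$\rho$ of $\prod_{n<\omega} H_n$, and has length $\omega$.
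\end{defn}

\begin{defn}
The language of $\mch$ has a $k$-place relation $R$ and a unary predicate $Q_\eta$ for each node $\eta$.
The universal theory $T_0(\mch)$ expresses the following.
\begin{enumerate}
\item $Q_{\langle \rangle}$ holds of everything, and each $Q_\eta$ is the disjoint union of the
$Q_{\eta^\smallfrown \langle v \rangle}$ for $v \in H_{\lgn(\eta)}$. Thus each element $a$ determines a leaf $\rho = \leaf(a)$
by the condition that $Q_{\rho \rstr n}(a)$ for all $n$.
\item $R$ is symmetric, and holds only of tuples with distinct entries.
\item If $R(a_0, \dots, a_{k-1})$, then $\langle \leaf(a_0)(n), \dots, \leaf(a_{k-1})(n) \rangle \in E_n$ for all $n$.
\end{enumerate}
\end{defn}

Two further terms will let us describe how a single point can sit over a set.

\begin{defn} \label{d:allows}
Let $M \models T_0(\mch)$.
\begin{enumerate}
\item A node or leaf $\rho$ \emph{allows} $\bar{b} = \langle b_1, \dots, b_{k-1} \rangle \in M^{k-1}$ if the $b_i$ are distinct and
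\[ \langle \rho(n), \leaf(b_1)(n), \dots, \leaf(b_{k-1})(n) \rangle \in E_n \quad \text{for all } n < \lgn(\rho). \]
It allows a set of tuples if it allows each member.
\item For $C \subseteq M$ and $c \in M \setminus C$, the \emph{link} of $c$ in $C$ is $\{ \bar{b} \in C^{k-1} : R(c, \bar{b}) \}$.
\end{enumerate}
\end{defn}

Being allowed by a given node is a quantifier-free condition on $\bar{b}$, and a leaf allows $\bar{b}$ exactly when all of its
finite initial segments do. The link of $c$ in $C$ is symmetric and is allowed by $\leaf(c)$. The leaf and the link together determine
the quantifier-free type of $c$ over $C$. Conversely:

\begin{obs} \label{o:point}
Let $M \models T_0(\mch)$, and let $B \subseteq M^{k-1}$ be symmetric and allowed by the leaf $\rho$. Then $M$ can be extended to a model
of $T_0(\mch)$ by a new point $c$ whose leaf is $\rho$ and whose link in $M$ is $B$.
\end{obs}

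\begin{proof}
Give $c$ the leaf $\rho$, and add to $R$ all permutations of the tuples $\langle c \rangle^\smallfrown \bar{b}$ for $\bar{b} \in B$.
The axioms hold for these edges because $\rho$ allows $B$.
\end{proof}

\section{Extension axioms and the model completion} \label{s:qe}

\begin{conv}
In this section $\mch$ is a fixed template of arity $k$, with function $f$, and $T_0 = T_0(\mch)$.
\end{conv}

\begin{defn}
The theory $T = T(\mch)$ consists of $T_0$ and the following first-order sentences, one for each $r<\omega$ and each node $\eta$
such that $f(n) \geq r^{k-1}$ for all $n \geq \lgn(\eta)$.
\begin{quote}
$(*)_{r,\eta}$ \ For every set $C$ of $r$ elements and every symmetric $B \subseteq C^{k-1}$ allowed by $\eta$, some element of
$Q_\eta \setminus C$ has link $B$ in $C$.
\end{quote}
\end{defn}

\begin{lemma} \label{l:qe}
$T$ is complete, eliminates quantifiers, and is the model completion of $T_0$.
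\end{lemma}

\begin{proof}
Let $M$ be an existentially closed model of $T_0$, and let $C, B$ be as in $(*)_{r,\eta}$. Since $|B| \leq r^{k-1}$, we may apply
Extension at each level $n \geq \lgn(\eta)$ to prolong $\eta$ to a leaf which allows $B$. By \ref{o:point} the required element
exists in an extension of $M$, hence in $M$. So $M \models T$, and therefore every model of $T_0$ embeds in a model of $T$.

Now let $M, M' \models T$ be $\aleph_0$-saturated, let $g$ be an isomorphism between finite, possibly empty, substructures
$C \subseteq M$ and $C' \subseteq M'$, and let $c \in M \setminus C$ have leaf $\rho$ and link $B$ in $C$. Then $\rho$ allows $g[B]$.
The axioms $(*)_{|C|, \rho \rstr n}$ for large $n$, with saturation, give $c' \in M' \setminus C'$ with leaf $\rho$ and link $g[B]$ in $C'$.
So $g$ extends by $c \mapsto c'$. By back and forth, $T$ is complete and eliminates quantifiers. With the first paragraph,
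this makes $T$ the model completion of $T_0$.
\end{proof}

\begin{rmk}
In \cite[\S 2]{MS} the theory is obtained as the limit of theories $T^m$, where $T^m$ is the model completion of the part of $T_0$
involving only nodes of length $\leq m$. The first paragraph above, with $\eta$ prolonged only to length $m$, shows that $(*)_{r,\eta}$ holds in
$T^m$ once $m \geq \lgn(\eta)$. Since $T$ is complete, that limit exists and equals $T$.
\end{rmk}

\begin{cor} \label{c:sigma}
Let $M \models T$, and let $B \subseteq M^{k-1}$ be symmetric and allowed by the leaf $\rho$. Then the following set is finitely
satisfiable in $M$:
\begin{align*}
\Sigma_{\rho, B}(x) = {} & \{ Q_{\rho \rstr n}(x) : n<\omega \} \cup \{ x \neq c : c \in M \} \\
 & \cup \{ R(x, \bar{b}) : \bar{b} \in B \} \cup \{ \neg R(x, \bar{b}) : \bar{b} \in M^{k-1} \setminus B \}.
\end{align*}
\end{cor}

\begin{proof}
Embed the extension given by \ref{o:point} in a model of $T$. By quantifier elimination this is an elementary extension of $M$.
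\end{proof}

The next fact, \cite[Lemma 2.11]{MS}, is not needed for saturation, but it is now quick to prove.

\begin{claim}
$T$ is simple of rank one.
\end{claim}

\begin{proof}
It is enough to see that a nonalgebraic formula $\psi(x, \bar{a})$ in one variable does not divide. We may assume $\bar{a}$ has no
repetitions. Let $c$ be a solution outside $\bar{a}$, and let $\langle \bar{a}_i : i<\omega \rangle$ be indiscernible with $\bar{a}_0 = \bar{a}$.
An element common to two of the $\bar{a}_i$ has the same position in both: if $a_{0,j} = a_{1,j'}$, then
$a_{1,j} = a_{2,j'} = a_{0,j} = a_{1,j'}$, so $j = j'$. Let $B_i$ be the copy on $\bar{a}_i$ of the link of $c$ in $\bar{a}$. It follows that
$B = \bigcup_i B_i$ restricts to $B_i$ on each $\bar{a}_i$. As $\rho = \leaf(c)$ allows $B$, some $c'$ realizes $\Sigma_{\rho,B}$ over a model
containing the sequence. By quantifier elimination $\psi(c', \bar{a}_i)$ holds for all $i$.
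\end{proof}

\section{A substitution property} \label{s:property}

In this section $T$ is any complete theory and $\vp = \vp(\bar{x}, \bar{y})$ is a formula. Tuples come from the monster model, and
$\tp(\bar{a})$ is the type of $\bar{a}$ over the empty set. Here is the hypothesis of the original theorem.

\begin{defn}[{\cite[Definition 3.1]{MS}}] \label{d:pnfcp}
Let $\mcp$ be the set of complete types $p(\bar{y})$ over $\emptyset$ containing $\exists \bar{x}\, \vp(\bar{x}, \bar{y})$.
The pair $(T, \vp)$ has the \emph{pseudo-nfcp} if $T$ is countable and there are functions $f_p : \omega \to \omega$, for $p \in \mcp$,
with these two properties.
\begin{enumerate}
\item For each $m$, the map $p \mapsto f_p(m)$ is locally constant on $\mcp$.
\item For each $s \geq 1$ there is $n$ such that, if $\bar{a}_\ell, \bar{b}_\ell$ have types in $\mcp$ and
$f_{\tp(\bar{a}_\ell)} \rstr n = f_{\tp(\bar{b}_\ell)} \rstr n$ for all $\ell<s$, then consistency of
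$\{ \vp(\bar{x}, \bar{a}_\ell) : \ell < s \}$ implies consistency of $\{ \vp(\bar{x}, \bar{b}_\ell) : \ell < s \}$.
\end{enumerate}
\end{defn}

We shall use only the case of (2) in which $\bar{a}_\ell$ and $\bar{b}_\ell$ have the same type. This condition appears informally,
as motivation, at the start of \cite[\S 3]{MS}. It makes sense in a language of any size.

\begin{defn} \label{d:subst}
The pair $(T, \vp)$ has the \emph{substitution property} if, whenever $s < \omega$, $\{ \vp(\bar{x}, \bar{a}_\ell) : \ell<s \}$ is consistent, and
$\tp(\bar{b}_\ell) = \tp(\bar{a}_\ell)$ for each $\ell<s$, the set $\{ \vp(\bar{x}, \bar{b}_\ell) : \ell<s \}$ is consistent.
\end{defn}

The next claim is the first of the three steps.

\begin{claim} \label{c:enlarge}
Suppose $(T, \vp)$ has the substitution property and $\{ \vp(\bar{x}, \bar{a}) : \bar{a} \in A \}$ is consistent. Then there is a countable
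set $\Theta(\bar{y})$ of formulas over $\emptyset$, satisfied by every member of $A$, such that
$\{ \vp(\bar{x}, \bar{b}) : \bar{b} \models \Theta \}$ is consistent.
\end{claim}

\begin{proof}
Let $\Theta$ consist of all formulas over $\emptyset$ true of every member of $A$. Let $\bar{b}_0, \dots, \bar{b}_{s-1}$ satisfy $\Theta$,
and put $q_\ell = \tp(\bar{b}_\ell)$. Each formula of $q_\ell$ holds of some member of $A$, as otherwise its negation would be in $\Theta$. Hence
\[ q_0(\bar{y}_0) \cup \dots \cup q_{s-1}(\bar{y}_{s-1}) \cup \Big\{ \exists \bar{x} \bigwedge_{\ell<s} \vp(\bar{x}, \bar{y}_\ell) \Big\} \]
is finitely satisfiable by members of $A$, and so is realized. By substitution, $\{ \vp(\bar{x}, \bar{b}_\ell) : \ell<s \}$ is consistent.
If $T$ is countable we are done. In general, compactness shows that for each $s$ a finite part of $\Theta$ suffices for this
conclusion, and we keep only the union of these parts.
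\end{proof}

Although we shall not need them, two further facts complete the comparison with \cite[\S 3]{MS}.

\begin{rmk}
For countable $T$, Definitions \ref{d:pnfcp} and \ref{d:subst} are equivalent. Assume substitution, list the formulas in $\bar{y}$ as
$\langle \psi_m : m<\omega \rangle$, and let $f_p(m) \in \{0,1\}$ record whether $\psi_m \in p$. Then \ref{d:pnfcp}(1) holds. If for some $s$
no $n$ worked in \ref{d:pnfcp}(2), compactness would give a counterexample in which $\bar{a}_\ell$ and $\bar{b}_\ell$ agree on every $\psi_m$,
contradicting substitution.
\end{rmk}

\begin{rmk}
In $T(\mch)$, a set of instances $R(x, \bar{a}_\ell)$ is consistent exactly when some leaf allows every $\bar{a}_\ell$, by \ref{c:sigma}.
Whether a leaf allows $\bar{a}$ depends only on $\tp(\bar{a})$. So $(T(\mch), R)$ has the substitution property, and hence the pseudo-nfcp.
\end{rmk}

\section{Saturation via internal types} \label{s:saturation}

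\begin{conv}
Let $\de$ be a regular ultrafilter on $I$, where $|I| = \lambda \geq \aleph_0$. ``Almost all'' refers to $\de$. For each element $a$ of an
ultrapower $S^I/\de$ we fix a representative $\langle a[t] : t \in I \rangle$. A subset of $S^I/\de$ is \emph{internal} if it has the form
$\prod_t B_t/\de$ with $B_t \subseteq S$. We identify $(M^I/\de)^r$ with $(M^r)^I/\de$, so that definable sets are internal.
A sequence $\langle n_t : t \in I \rangle$ of natural numbers is \emph{nonstandard} if for each $n < \omega$ we have $n_t > n$ for almost all $t$.
By regularity there is such a sequence; fix one, $\langle h_t : t \in I \rangle$.
\end{conv}

The two hypotheses on $\de$ are those of \cite[Definitions 4.1 and 4.2]{MS}.

\begin{defn}
$\de$ is \emph{flexible} if for every nonstandard $\langle n_t : t \in I \rangle$ there are sets $X_\alpha \in \de$, for $\alpha<\lambda$,
such that each $t$ lies in $X_\alpha$ for at most $n_t$ values of $\alpha$.
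\end{defn}

\begin{defn} \label{d:rg}
$\de$ is \emph{good for the random graph} if, whenever $S$ is infinite and $A, A' \subseteq S^I/\de$ are disjoint and of size $\leq \lambda$,
some internal set contains $A$ and is disjoint from $A'$.\footnote{A reader who takes the phrase to mean that $\de$-ultrapowers of
random graphs are $\lambda^+$-saturated can recover this at once. Put $S$ inside a random graph, choose in the ultrapower a vertex joined to
all of $A$ and none of $A'$, and take its neighbors in $S^I/\de$.}
\end{defn}

Each hypothesis is responsible for one lemma.

\begin{lemma} \label{l:between}
Suppose $\de$ is good for the random graph. Let $Z = \bigcap_{n<\omega} W_n$, where each $W_n \subseteq S^I/\de$ is internal, and let
$A \subseteq Z$ have size $\leq \lambda$. Then there is an internal $B$ with $A \subseteq B \subseteq Z$.
\end{lemma}

\begin{proof}
Write $W_n = \prod_t W_{n,t}/\de$. For $b \in S$ let $d_t(b)$ be the least $n$ with $b \notin W_{n,t}$, or $\infty$ if there is none.
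The maps $d_t$ induce $d : S^I/\de \to (\omega \cup \{\infty\})^I/\de$. For standard $n < \omega$, we have $d(b) = n$ exactly when $n$ is least with
$b \notin W_n$. So $b \in Z$ if and only if $d(b)$ is not a standard natural number. By \ref{d:rg} some internal $P$ contains $d[A]$ and no standard
natural number. Take $B = d^{-1}[P]$.
\end{proof}

\begin{defn}
An \emph{internal type} of $N = M^I/\de$ is a set of formulas which is finitely satisfiable in $N$ and has the form
\[ \Sigma(\bar{x}) = \{ \vp_n(\bar{x}, \bar{b}) : n<\omega,\ \bar{b} \in B_n \}, \]
where each $B_n$ is an internal set of tuples of the appropriate length (possibly $0$). It need not be complete.
\end{defn}

\begin{lemma} \label{l:realize}
Suppose $\de$ is flexible, $M$ is any structure, and $\Sigma$ is an internal type of $N = M^I/\de$. Then every $p \subseteq \Sigma$ of
size $\leq \lambda$ is realized in $N$.
\end{lemma}

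\begin{proof}
Write $B_n = \prod_t B_{n,t}/\de$. Let $s_t$ be the largest $s \leq h_t$ such that
\begin{quote}
any $s$ or fewer formulas from $\{ \vp_n(\bar{x}, \bar{b}) : n<s,\ \bar{b} \in B_{n,t} \}$ have a common solution in $M$.
\end{quote}
(The value $s=0$ qualifies.) For fixed $s$ this is a first-order statement about $(M, B_{0,t}, \dots, B_{s-1,t})$. It is true of
$(N, B_0, \dots, B_{s-1})$, so by \L o\'s's theorem it holds for almost all $t$. Thus $\langle s_t : t \in I \rangle$ is nonstandard.

By flexibility choose $X_\psi \in \de$, for $\psi \in p$, so that each $t$ lies in $X_\psi$ for at most $s_t$ formulas $\psi$. Write each $\psi$
as $\vp_n(\bar{x}, \bar{b})$ with $\bar{b} \in B_n$, put $\psi[t] = \vp_n(\bar{x}, \bar{b}[t])$, and shrink $X_\psi$ within $\de$ so that
$n < s_t$ and $\bar{b}[t] \in B_{n,t}$ for all $t \in X_\psi$. By the choice of $s_t$, the formulas $\psi[t]$ with $t \in X_\psi$ have a common solution
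$\bar{c}_t$ in $M$. Then $\langle \bar{c}_t : t \in I \rangle/\de$ realizes $p$.
\end{proof}

We arrive at \cite[Theorem 4.3]{MS}, with the countability of $T$ removed.

\begin{theorem} \label{t:main}
Let $\de$ be a regular ultrafilter on a set $I$ of size $\lambda$, and assume it is flexible and good for the random graph. Let $(T, \vp)$ have the
pseudo-nfcp, or just the substitution property, and let $M \models T$. Then $N = M^I/\de$ is $\lambda^+$-saturated for positive $\vp$-types:
every consistent set $\{ \vp(\bar{x}, \bar{a}) : \bar{a} \in A \}$ with parameters from $N$ and $|A| \leq \lambda$ is realized in $N$.
\end{theorem}

\begin{proof}
Take $\Theta$ from Claim \ref{c:enlarge}. Lemma \ref{l:between} gives an internal $B$ with $A \subseteq B \subseteq \Theta(N)$.
Then $\{ \vp(\bar{x}, \bar{b}) : \bar{b} \in B \}$ is an internal type containing the given set, and Lemma \ref{l:realize} applies.
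\end{proof}

For the hypergraph theories we can treat the leaf, the edges, the non-edges and the inequalities all at once.

\begin{cor}[{\cite[Corollary 4.4]{MS}}] \label{c:main}
Let $\de$ be as in Theorem \ref{t:main}, let $\mch$ be any template, and let $M \models T(\mch)$. Then $N = M^I/\de$ is $\lambda^+$-saturated.
\end{cor}

\begin{proof}
Let $p(x)$ be a complete $1$-type over $C \subseteq N$, where $|C| \leq \lambda$. We may assume $p$ says $x \notin C$. By \ref{l:qe}, $p$ is then
determined by a leaf $\rho$ and a link $A \subseteq C^{k-1}$, which is symmetric and allowed by $\rho$.

The tuples of $N$ allowed by $\rho$ form a countable intersection of definable sets, so by \ref{l:between} some internal $B \supseteq A$ is
allowed by $\rho$. Intersecting $B$ with an internal set given by \ref{d:rg}, we may assume $B \cap C^{k-1} = A$. Intersecting it with its finitely many
images under permutations of coordinates, we may assume it is also symmetric. By \ref{c:sigma}, $\Sigma_{\rho, B}$ is an internal type of $N$.
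Its formulas with parameters in $C$ number at most $\lambda$ and imply $p$, so $p$ is realized by \ref{l:realize}.
\end{proof}

The consequences for Keisler's order in \cite[4.6 and 4.8]{MS} follow from these two results just as they do there.

\begin{disc} \label{d:compare}
Two ingredients of the original proof remain visible. The second paragraph of the proof of \ref{l:realize} is the usual
distribution argument, with which the proof in \cite{MS} also ends. Lemma \ref{l:between} is a form of the inequality
$\lcf(\omega, \de) \geq \lambda^+$, which is quoted in \cite{MS} and goes back to Shelah \cite[VI.4.8]{Sh}. Indeed, if $Z$ is the nonstandard part of
$\omega^I/\de$, then $\min B$ is a nonstandard lower bound for $A$. Here the lemma comes from a single application of \ref{d:rg}.

The difference is that the type is enlarged before the ultrafilter is used. Consistency at the indices then comes from \L o\'s's theorem
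applied to one internal type, and the types of $\bar{a}[t]$ and $\bar{a}$ never have to be compared. This is why the codes $f_p$, their
continuity, and the rate functions of \cite[Remark 3.3]{MS} drop out. Since an internal type may involve countably many formulas, the
locality theorem drops out of the corollary as well.
\end{disc}

\begin{disc}
Ulrich \cite{Ulow} had earlier used the same two hypotheses on $\de$ to saturate Casanovas's simple non-low theory, and in \cite{Ucard} he
studies saturation systematically by means of nonstandard models. A description of flexibility by small pseudofinite sets is noted in
\cite{MS997}, where it is shown that flexible ultrafilters saturate all countable stable theories. That result is another instance of
Lemma \ref{l:realize}: in such a theory every complete type over $N$ is definable, and therefore internal.
\end{disc}

\end{document}
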